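\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\AK}{\mathbf A_{2,K}}
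\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Hsm}{\text{H-sm}}
\newcommand{\Perfd}{\mathrm{Perfd}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\HIG}{HIG}

\title[Purity for the small $p$-adic Simpson correspondence]{The small $p$-adic Simpson correspondence with semi-stable reduction only in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sheng and Wang established an integral $p$-adic Simpson correspondence, and an equivalence of Hitchin-small moduli stacks, for liftable semi-stable formal schemes over $\cO_C$. We extend both equivalences, with no loss in the radius of smallness, to formal models whose special fiber is arbitrarily singular in codimension two. The resulting hypothesis is satisfied by every smooth projective variety. A cuspidal curve shows that codimension two cannot be replaced by codimension one.
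\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
The small $p$-adic Simpson correspondence of Faltings \cite{Fal} and Abbes--Gros--Tsuji \cite{AGT} matches small $v$-bundles with small Higgs bundles on the generic fiber $X$ of a liftable log smooth model. For smooth models, Min and Wang \cite{MW} made it integral, following \cite{Wan}, and Ansch\"utz, Heuer and Le Bras \cite{AHLB} turned it into an equivalence of moduli stacks over an explicit part of the Hitchin base. The latter authors regard the assumption on the reduction as the remaining defect of their theorem. Sheng and Wang \cite{SW} extended both results to semi-stable models.

Without a model one has statements of a different kind. Heuer \cite{Heu23} gives an equivalence of categories for proper $X$, depending on the choice of an exponential. Heuer--Xu \cite{HX} (for curves) and Bhatt--Zhang (see \cite[\S4]{Bha26}) compare the two sides up to a twist. The untwisted correspondences with an explicit radius that we know of all require a smooth or log smooth model, whose existence is not known in general.

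We show that the model matters only in codimension one.

\subsection{Main results}
We use the notations of \S\ref{ssec:notation}. Let $X$ be a smooth rigid space of pure dimension $d$ over $C$, and let $\fX$ be \emph{any} admissible formal model of $X$. An open $U\subset X$ is \emph{big} if it is the generic fiber of an open $\fV\subset\fX$ whose complement in the special fiber has dimension $\le d-2$.

\begin{hyp}\label{hyp}
We are given a flat lifting $\widetilde X$ of $X$ over $\mathbf B_2$, a big open $U\subset X$, a semi-stable model $\fU$ of $U$, and a flat log lifting of $\fU$ over $\AK$ with generic fiber $\widetilde X|_U$.
\end{hyp}

The setting of \cite{SW} is the case $\fU=\fV=\fX$. Here are two further cases.
\begin{enumerate}
\item The model $\fX$ has a flat lifting over $\AK$ (for instance, it is defined over $\cO_K$) and its special fiber is smooth in codimension one (for instance, normal). Take $\fU=\fV$ to be the smooth locus. No complete intersection or depth condition is needed.
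\item The space $X$ is any smooth projective variety and $\widetilde X$ is any lifting. Then Hypothesis \ref{hyp} holds for suitable $\fX$, $U$ and $K$ (Proposition \ref{prop:projective}).
\end{enumerate}

\subsubsection{An integral $p$-adic Simpson correspondence}
Call an integral bundle on $X$ \emph{admissible} if, locally on $\fX$, its reduction modulo some $p^\epsilon$ becomes free on a finite cover of $X$. Vector bundles on $\fX$ and $\bZ_p$-local systems on $X$ give admissible bundles. Call a Higgs field $\theta$ \emph{pd-small over $U$} if, locally on $\fX$, there is an $\epsilon>0$ such that $\theta(v)^n/n!$ is divisible by $p^{n\epsilon}$ on the lattice, for all $n\geq 0$ and all local sections $v$ of $T^{\log}_{\fU}\{1\}\otimes\hO^+$.

\begin{thm}[Theorem \ref{thm:integral}]\label{thm:intro-integral}
Under Hypothesis \ref{hyp} there is an equivalence, preserving ranks, tensor products and duals, between the following categories:
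\begin{enumerate}
\item admissible $\hO^+$-bundles on $X_v$ whose canonical Higgs field is pd-small over $U$;
\item pairs $(H^+,\theta)$, where $H^+$ is an admissible $\cO^+$-bundle on $X_\et$ and $\theta$ is a Higgs field on $H^+[\frac1p]$ which is pd-small over $U$.
\end{enumerate}
\end{thm}

\begin{rmk}
For $\fU=\fX$ this restricts to the equivalence of \cite[Th.~1.1]{SW}. Even then both categories are larger, since $\theta$ need not be divisible by $\zeta_p-1$ (Remark \ref{rmk:compare}).
\end{rmk}

\subsubsection{A stacky $p$-adic Simpson correspondence}
Let $\LS_r(X)$ and $\HIG_r(X)$ be Heuer's $v$-stacks of $v$-bundles and of Higgs bundles of rank $r$, with their Hitchin maps to the Hitchin base $\cA_r(X)$ \cite{Heu22}. Let $\cA_r^{\Hsm}(\fU)\subset\cA_r(U)$ be the Hitchin-small locus of \cite{SW}, whose $S$-points are
\[\bigoplus_{i=1}^r(\zeta_p-1)^i\fm\cdot \mathrm H^0\big(\fU_S,\Sym^i(\Omega^{1,\log}_{\fU_S}\{-1\})\big).\]

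\begin{thm}[Theorem \ref{thm:stacky}]\label{thm:intro-stacky}
Under Hypothesis \ref{hyp}, for every $r$ there is an equivalence of stacks over $\cA_r(X)$
\[\LS_r(X)\times_{\cA_r(U)}\cA_r^{\Hsm}(\fU)\ \simeq\ \HIG_r(X)\times_{\cA_r(U)}\cA_r^{\Hsm}(\fU).\]
\end{thm}

For $\fU=\fX$ this is \cite[Th.~1.6]{SW}. In general the bundles live on all of $X$, but no bound is imposed on them outside $U$. Both theorems also have a version for an arbitrary liftable model, in which the radius is corrected by the Jacobian ideal in codimension one (Example \ref{exam:jacobian}).

For projective varieties we deduce a Lefschetz theorem.

\begin{thm}[\S\ref{ssec:projective}]\label{thm:lefschetz}
Let $X\subset\mathbb P^N$ be smooth projective and let $D\subset X$ be a smooth linear section of dimension $\geq1$, cut out by at most $d-1$ hyperplanes. Let $\widetilde D\subset\widetilde X$ be flat liftings over $\mathbf B_2$. Suppose that $\widetilde D$ is the generic fiber of a flat log lifting over $\AK$ of a semi-stable model $\fD$ of $D$. Then $\LS_r(X)$ and $\HIG_r(X)$ are equivalent over the preimage of $\cA_r^{\Hsm}(\fD)$ under $\cA_r(X)\to\cA_r(D)$.
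\end{thm}

This applies, for example, when $X$ and $D$ are defined over $K$ and $D$ has good reduction over $K$, whatever the reduction of $X$ may be.

\begin{rmk}
The bound $d-2$ is optimal: Theorem \ref{thm:intro-stacky} fails for a curve over $\bZ_p$ whose special fiber has a single cusp (Proposition \ref{prop:cusp}). For quasi-compact $X$, a correspondence with some unspecified radius follows formally from the local theory. The content of our theorems is that the radius of \cite{SW}, tested on $U$ alone, suffices. We do not construct a period sheaf outside $U$, and we do not extend the cohomological comparisons of \cite{SW}.
\end{rmk}

Let us outline the proof. Over $U$, the correspondence twists a bundle by the exponential of an integral Higgs--Tate torsor. This description is not new; compare \cite{AGT,LSZ,Heu23,AHLB,AGT26}. No such torsor is given outside $U$, so we extend the twisted bundle instead. The tool is a purity theorem for torsors under $\hO/\fm\hO^+$, which we deduce from Bhatt's theorem on absolute integral closures \cite{Bha20}. In the integral case we apply it to the coefficients of $\exp(z\theta)$, one power of $z$ at a time. In the stacky case we apply it on the $S_2$-ification of the spectral variety. That construction does not commute with base change, so we carry it out in one fiber and then spread out the resulting idempotents.

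\subsection{Organization}
In \S\ref{sec:setup} we set up the correspondence over $U$. In \S\ref{sec:purity} we prove the purity theorem and a Hartogs theorem for $v$-bundles. The two main theorems are proved in \S\ref{sec:main}. Projective varieties and the counterexample are treated in \S\ref{sec:examples}.

\subsection{Notations}\label{ssec:notation}
Let $K/\mathbb Q_p$ be a complete discretely valued field with perfect residue field, and let $C=\widehat{\overline K}$, with maximal ideal $\fm\subset\cO_C$. Put $\mathbf B_2=\mathbf B^+_{\mathrm{dR}}/\mathrm{Fil}^2$. The ring $\AK\subset\mathbf B_2$, its log structure, the lattice $\cO_C\{1\}=\ker(\AK\to\cO_C)=\rho_K^{-1}\cO_C(1)$ and the term ``semi-stable'' are as in \cite{SW}. The valuation of $\rho_K$ is that of the different of $K$ plus $\frac1{p-1}$.

Rigid spaces are viewed as adic spaces and as diamonds \cite{Sch}. We write $\Perfd$ for the affinoid perfectoid spaces over $C$, put $X_S=X\times S$, and let $\nu$ be the projection from the $v$-site to the \'etale site. Unless stated otherwise, a \emph{point} is a map from $\Spa(F,\cO_F)$ with $F$ complete and algebraically closed. A map is \emph{standard \'etale} if it is a composite of rational embeddings and finite \'etale maps. The absolute integral closure of a domain $R$ is denoted by $\overline R$. A regular sequence is allowed to have zero quotient.

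\section{Basic set-up}\label{sec:setup}

\subsection{The Higgs--Tate torsor and the canonical Higgs field}
Fix a flat lifting $\widetilde X$ over $\mathbf B_2$. Put $\Omega=\Omega^1_X(-1)$ and $\cT=T_X(1)\otimes\hO$. A \emph{$v$-Higgs bundle} on a diamond over $X$ is a $v$-bundle $V$ with an $\hO$-linear map $\phi\colon\cT\to\End(V)$ whose values commute. On $X_S$ we have $\nu_*\hO=\cO$. Hence Higgs bundles on $X_{S,\et}$ form a full subcategory of $v$-Higgs bundles, and the characteristic polynomial $\chi_\phi$ has coefficients in the $\mathrm H^0(X_S,\Sym^i\Omega)$. At a point, $\chi_\phi(Y)=\prod_j(Y-\tau_j)$, where the $\tau_j\in\Omega$ are the joint eigenvalues of $\phi$.

The \emph{Higgs--Tate torsor} $\cL$ sends an affinoid perfectoid $T\to X$ to the set of its liftings to $\mathbb B_2(T)$-points of $\widetilde X$. It is a $\cT$-torsor whose class in $\mathrm R^1\nu_*\cT=\End(T_X)$ is the identity \cite[\S2]{Heu23}. This fixes our sign convention.

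By a \emph{chart} we mean an affinoid $W$, \'etale over $X_S$, with a toric chart $T_1,\dots,T_d$ in the sense of \cite{Heu22}. Extracting $p$-power roots of the $T_i$ gives a torsor $W_\infty=\varprojlim W_n\to W$ under $\Gamma=\bZ_p(1)^d$. The vector fields $T_i\partial/\partial T_i$ give a homomorphism $\rho\colon\Gamma\to\cT$. The push-out of $W_\infty$ along $\rho$ also has the identity as its class. As $W$ is affinoid, there is therefore a $\rho$-equivariant map $\iota\colon W_\infty\to\cL$.

We use the following form of the local correspondence.

\begin{thm}[{\cite{RC}, \cite[\S6]{Heu22}, \cite[\S3]{HX}}]\label{thm:local}
Every $v$-bundle $V$ on $X_S$ has a canonical Higgs field $\theta_V$, compatible with morphisms, tensor products and pull-backs. It vanishes if and only if $V$ comes from $X_{S,\et}$, and $\chi_{\theta_V}$ is the image of $V$ under the Hitchin map. Moreover:
\begin{enumerate}
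\item For a Higgs bundle $(H,\theta)$, there is an \'etale covering by charts $W$ on which $\exp(\theta\circ\rho)$ converges and the canonical Higgs field of $W_\infty\times^{\Gamma}(H\otimes\hO)$ is the one induced by $\theta$.
\item Every $v$-bundle is \'etale locally of the form in {\rm(1)}.
\end{enumerate}
\end{thm}

\subsection{Integral structures}
\begin{dfn}
An \emph{integral structure} on an open $U\subset X$ consists of a locally free $\cO^+$-lattice $T^+\subset T_U(1)$ on $U_\et$ and a subtorsor $\cL^+\subset\cL|_U$ under $\cT^+=T^+\otimes\hO^+$ which is locally trivial on the pro-\'etale site of the rigid space $U$.

An endomorphism of a $v$-bundle is \emph{small} if its eigenvalues at every point have absolute value $<|\zeta_p-1|$. A $v$-Higgs bundle $(V,\phi)$ is \emph{small over $U_S$} if $\phi(v)$ is small for every local section $v$ of $\cT^+$.
\end{dfn}

\begin{exam}\label{exam:ss}
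Under Hypothesis \ref{hyp}, the log liftings of $\Spf\hO^+(T)\to\fU$ over $\mathbb A_{2,K}(T)$ form a torsor under $T^{\log}_\fU\{1\}\otimes\hO^+$. It is trivialized on the toric tower by $T_i\mapsto[T_i^\flat]$ \cite[\S2.2, \S3.1]{SW}. Inverting $p$ embeds it into $\cL|_U$, which gives an integral structure. If $\chi_\phi$ restricts to a section of $\cA_r^{\Hsm}(\fU)$, then $(V,\phi)$ is small over $U_S$.
\end{exam}

\begin{exam}\label{exam:jacobian}
Let $\widetilde X$ be the generic fiber of a flat lifting $\widetilde\fX$ of an arbitrary model $\fX$ over $\AK$. Let $0\ne\lambda\in\cO_C$ lie in the Fitting ideal $\mathrm{Fit}_d(\Omega^1_\fX)$ over an open $\fV$ with generic fiber $U$. Such a $\lambda$ exists if $\fV$ is quasi-compact. Put $T^+=\lambda^{-1}\mathrm{Hom}(\Omega^1_\fV,\cO_U^+)\{1\}$. It is locally free, being dual to a finitely generated $\cO^+$-lattice. Let $\cL^+$ consist of the liftings which send $\cO_{\widetilde\fX}$ into $\mathbb A_{2,K}+\lambda^{-1}\hO^+\{1\}$.

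To find local sections of $\cL^+$, embed $\widetilde\fX$ in a formal affine $m$-space. Locally on $U$ there are $m-d$ equations with a Jacobian minor dividing $\lambda$ in $\cO^+$, and they cut out $\widetilde X$ there. Lift the coordinates to $\mathbb A_{2,K}$. One Newton step, with correction in $\lambda^{-1}\hO^+\{1\}$, solves the equations. So $(T^+,\cL^+)$ is an integral structure. Smallness holds if, for all $i$, the $i$-th coefficient of $\chi_\phi$ comes from $\lambda^i(\zeta_p-1)^i\fm\Sym^i(\Omega^1_{\fV_S}\{-1\})$.
\end{exam}

The exponential of a small endomorphism converges, by Cayley--Hamilton. So for a small $(V,\phi)$ on $U_S$ we can let $\cT^+$ act on $V$ through $\exp\circ\,\phi$, and define
\[\Phi(V,\phi)=(\cL^+\times^{\cT^+}V,\ \phi).\]
This is a tensor autoequivalence of small $v$-Higgs bundles on $U_S$ which preserves $\chi_\phi$. Its inverse is the twist by $\exp\circ(-\phi)$.

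\begin{prop}\label{prop:overU}
On $U_S$, the functor $\Phi$ identifies the small objects satisfying $\theta_V=0$ with the small objects satisfying $\theta_V=\phi$.
\end{prop}
\begin{proof}
Let $W$ be a chart over $U_S$. Let $\bar x=\Spa(F,F^+)\to W_\infty$ be a geometric point of arbitrary rank, with $F$ the completed algebraic closure of the residue field. The set $\cL^+(\bar x)$ is not empty, and functions on \'etale neighborhoods of $\bar x$ are dense in $F$. So there are an \'etale neighborhood $W'\to W$ and $v\in T_X(1)(W')$ such that $\iota+v$ lies in $\cL^+$ at $\bar x$. This condition is open. It therefore holds on $W''\times_{W_n}W_\infty$ for some $n$ and some open neighborhood $W''\subset W'\times_WW_n$ of $\bar x$.

Over $W''$, both $W_\infty$ and $\cL^+$ are then induced from this $p^n\Gamma$-torsor. Hence the twist in Theorem \ref{thm:local}(1) is \'etale locally isomorphic to $\Phi(H,\theta)$, compatibly with Higgs fields. By part (1) of that theorem, $\Phi$ sends the first class of objects into the second. By part (2), $\Phi^{-1}$ sends the second into the first.
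\end{proof}

\section{A purity theorem}\label{sec:purity}

In this section $C$ may be any complete algebraically closed extension of $\mathbb Q_p$. Put
\[\hO^{\sm}=(\zeta_p-1)\fm\hO^+,\qquad \cQ=\hO/\hO^{\sm}.\]
For an irreducible affinoid $Z$, let $\overline Z$ be the limit of the normalizations of $Z_{\rm red}$ in the finite subextensions of an algebraic closure of its fraction field. It is affinoid perfectoid, and $\hO^+(\overline Z)$ is the $p$-adic completion of the absolute integral closure of $\cO^\circ(Z_{\rm red})$.

\begin{thm}\label{thm:purity}
Let $Z$ be a reduced affinoid of pure dimension $e$. Let $Y$ be a closed subset of its reduction and let $Z^\circ\subset Z$ be the preimage of the complement of $Y$. Let $\cF$ be a $\cQ$-torsor on $Z_v$.
\begin{enumerate}
\item If $\dim Y\le e-1$, then $\cF(Z)\to\cF(Z^\circ)$ is injective.
\item If $\dim Y\le e-2$ and $Z$ satisfies $S_2$, then it is bijective.
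\end{enumerate}
If $Z$ is normal and connected, the same holds for torsors under any abelian sheaf which becomes isomorphic to $\cQ^r$ on $\overline Z$.
\end{thm}

When $\dim Y\le e-2$ we say that $Z^\circ$ is \emph{big} in the affinoid $Z$. The generic fiber of an affine open of $\fX$ meets a big open of $X$ in such a subset. The normal case of the theorem is an analytic counterpart of the almost vanishing results of Bhatt--Lurie described in \cite{Bha20}.

\subsection{Absolute integral closures of Tate algebras}
Our input is the following theorem, whose almost version in dimension three is due to Heitmann \cite{Hei}.

\begin{thm}[{Bhatt \cite[Th.~1.1]{Bha20}}]\label{thm:bhatt}
Let $P$ be an excellent domain and $n\geq1$. After localizing at any prime of $P/p^n$, every system of parameters of $P/p^n$ is a regular sequence on $\overline P/p^n$.
\end{thm}

We need it for the non-noetherian ring $R=\cO_C\langle t_1,\dots,t_e\rangle$. The next lemma is a variant of a standard step in N\'eron--Popescu desingularization.

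\begin{lem}\label{lem:indsmooth}
Let $P_0$ be a finitely generated $\bZ[t]$-algebra. Every $\bZ[t]$-algebra map $P_0\to R$ factors through a domain $P$ which is smooth over $A_0[t]$, for some finitely generated normal subring $A_0\subset\cO_C$.
\end{lem}
\begin{proof}
Put $A=\cO_C[t]$, so that $A=R\cap C[t]$. It suffices to factor the map through a smooth $A$-algebra, since we can then descend to some $A_0$ and take a connected component.

The map $C[t]\to C\langle t\rangle$ is regular. By Popescu's theorem \cite[07GC, 07CI]{Sta}, $P_0\to C\langle t\rangle$ factors through a standard smooth algebra $P_1=C[t][x_1,\dots,x_m]/(f_1,\dots,f_c)$. Let $w$ be the image of $x$. The Jacobian matrix of $f$ at $w$ has the form $(J,J')$ with $J$ invertible. Choose a matrix $N$ over $C[t]$ with $NJ\equiv1\bmod pR$. After rescaling $x_{c+1},\dots,x_m$, the matrix $NJ'$ has entries in $R$.

For $n\gg0$ write $w=a+p^nb$ with $a\in C[t]^m$ and $b\in R^m$, and put
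\[g(y)=p^{-n}Nf(a+p^ny)=p^{-n}Nf\big(w+p^n(y-b)\big).\]
By Taylor expansion at $w$, the coefficients of $g$ lie in $R$, hence in $A$, and the first maximal Jacobian minor $\delta$ of $g$ is $1$ modulo $p$. As $\det N$ is a unit of $C\langle t\rangle$, it divides in $C[t]$ some $u\in1+pA$. The algebra $P=A[y,(u\delta)^{-1}]/(g)$ is smooth over $A$ and maps to $R$ by $y\mapsto b$. The rule $x\mapsto a+p^ny$ defines $P_1\to P[\frac1p]$. The generators of $P_0$ are polynomials in $x$ whose values at $w$ lie in $R$. By Taylor expansion again, they land in $P$ when $n\gg0$.
\end{proof}

\begin{prop}\label{prop:CM}
For $c\le\min(2,e)$, the sequence $t_1,\dots,t_c$ is regular on $\overline R/p^n$.
\end{prop}
\begin{proof}
Consider a relation $t_2b=t_1a+p^nz$ in $\overline R$. Choose a finite Galois extension of $\mathrm{Frac}(R)$, of degree $k$, containing $a,b,z$. The $k$ conjugates of $(a,b,z)$ define a map
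\[\Sigma=\bZ[t][a_j,b_j,z_j]_{1\le j\le k}/(t_2b_j-t_1a_j-p^nz_j)_j\longrightarrow\overline R.\]
As $R$ is normal, it sends the finitely generated ring of invariants $P_0=\Sigma^{\mathfrak S_k}$ into $R$. Factor $P_0\to P\to R$ as in Lemma \ref{lem:indsmooth}. By lying over, these maps extend to $\Sigma\to\overline P\to\overline R$. The composite agrees with the original map on invariants, so the two differ by an element of $\mathfrak S_k$. Thus $(a,b,z)$ is the image of a solution $(a',b',z')$ of the same equation in $\overline P$.

Since $P$ is flat over $A_0[t]$, the $t_i$ form a regular sequence on $P/p^n$. By Theorem \ref{thm:bhatt} they form one on $\overline P/p^n$. So $b'\in(t_1,p^n)\overline P$, and hence $b\in(t_1,p^n)\overline R$. A relation $t_1b=p^nz$ is treated in the same way.
\end{proof}

\subsection{Torsors under $\cQ$}
Let $T=\Spa(A,A^+)$ be affinoid perfectoid. The higher $v$-cohomology of $\hO^+$ on $T$ is killed by $\fm$ \cite[Prop.~8.8]{Sch}. Hence that of $\fm\hO^+=\fm\otimes\hO^+$ vanishes, and
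\begin{equation}\label{equ:Q}
\cQ(T)=A/(\zeta_p-1)A^{\circ\circ},\qquad \mathrm H^1(T,\cQ)=0.
\end{equation}

\begin{lem}\label{lem:Q}
Let $\cF$ be a $\cQ^r$-torsor on a qcqs diamond $T$ over $C$.
\begin{enumerate}
\item Two sections of $\cF$ which agree at all points are equal.
\item If $T$ lies over $\Spa(C',C'^+)$, then $\cF(T)$ is unchanged by base change to $\Spa(C',\cO_{C'})$.
\item Let $(T_i)$ be a cofiltered system over $T$ such that each $T_i\to T$ pulls back affinoid perfectoids to affinoid perfectoids. Then $\cF(\varprojlim T_i)=\varinjlim\cF(T_i)$.
\end{enumerate}
\end{lem}
\begin{proof}
For affinoid perfectoid $T$ this follows from \eqref{equ:Q}; for (1), note that the spectral norm is attained at a point. In general, choose affinoid perfectoid $v$-covers $T'\to T$ and $T''\to T'\times_TT'$ and take equalizers.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:purity}}]
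We may assume $Y\neq\emptyset$. Put $c=1$ in case (1) and $c=2$ in case (2).

First let $Z$ be irreducible. Choose a Noether normalization of its reduction whose first $c$ coordinates vanish on $Y$. Lifting it gives an integral injection $R=\cO_C\langle t_1,\dots,t_e\rangle\to\cO^\circ(Z)$ \cite[\S6.3]{BGR}. By \eqref{equ:Q},
\[Q:=\cQ(\overline Z)=\overline R\otimes_{\cO_C}C/(\zeta_p-1)\fm,\]
which is a filtered colimit of modules $\overline R/p^n$. So $t_1,\dots,t_c$ is regular on $Q$, by Proposition \ref{prop:CM}. For $h\in\cO^\circ(Z)$, the sections of $\cQ$ over $\{|h|=1\}\subset\overline Z$ are $Q[\frac1h]$. As $t_1$ is injective on all these modules, both maps $Q\to\cQ(\overline Z{}^\circ)\to Q[\frac1{t_1}]$ are injective. If $c=2$, then $Q$ is the kernel of $Q[\frac1{t_1}]\oplus Q[\frac1{t_2}]\to Q[\frac1{t_1t_2}]$, and hence $Q=\cQ(\overline Z{}^\circ)$. Since $\cF$ is trivial on $\overline Z$, this proves (1) on each irreducible component, and so in general.

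Next let $Z$ be normal and connected, and let $c=2$. A section of $\cF$ over $Z^\circ$ extends uniquely over $\overline Z$. By uniqueness the extension is Galois invariant. Two points of $\overline Z$ with the same image in $Z$ are Galois conjugate. So the extension descends to $Z$, by Lemma \ref{lem:Q}(1) applied to $\overline Z\times_Z\overline Z$. These arguments only use that the structure group is $\cQ^r$ on $\overline Z$, so they also prove the last assertion.

Finally let $Z$ satisfy $S_2$, and let $Z'$ be its normalization. A section over $Z^\circ$ extends to $\sigma\in\cF(Z')$. We must show that $\sigma(z_1)=\sigma(z_2)$ for any two points $z_1,z_2$ of $Z'$ above a point $z$ of $Z$. By (1), this holds if $(z_1,z_2)$ lies on an irreducible component of $Z'\times_ZZ'$ of dimension $\geq e-1$. The points above $z$ correspond to the irreducible components of the strict henselization of $\Spec\cO(Z)$ at $z$, and the last condition holds when the two components meet in codimension $\le1$. The strict henselization satisfies $S_2$, so it is connected in codimension one \cite{Har}. Thus any two components are joined by a chain of such pairs.
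\end{proof}

\subsection{A Hartogs theorem in families}\label{ssec:hartogs}
Let $X$ be a smooth affinoid with power-bounded topological generators $f_1,\dots,f_m$. The units $1+pf_j$ embed $X$ as a Zariski closed subspace of a rational subset of a torus. Extracting their $p$-power roots gives a pro-finite \'etale Galois cover $X_\infty=\varprojlim X_n\to X$ which is affinoid perfectoid.

\begin{prop}\label{prop:hartogs}
Let $S$ be strictly totally disconnected and let $W\to X_S$ be standard \'etale. Let $W^\circ\subset W$ be a quasi-compact open which is big in the fiber over each rank one point of $S$. Then $V(W)=V(W^\circ)$ for every $v$-bundle $V$ on $W$.
\end{prop}
\begin{proof}
Put $P=W\times_XX_\infty$ and $P^\circ=W^\circ\times_XX_\infty$. The map $\cQ(P)\to\cQ(P^\circ)$ is obtained by taking global sections of a map of sheaves on the profinite set $\pi_0(S)$. By Lemma \ref{lem:Q}, each of its stalks is the colimit over $n$ of the restriction maps for a rank one fiber of $W\times_XX_n$. These are bijective by Theorem \ref{thm:purity}. So $\cQ(P)=\cQ(P^\circ)$.

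Since $\hO=\varprojlim_{\times p}\cQ$, we get $\hO(P)=\hO(P^\circ)$. The space $P$ is affinoid perfectoid, so $V|_P$ is a direct summand of a free module \cite[Th.~3.5.8]{KL}. Thus $V(P)=V(P^\circ)$, and we take Galois invariants.
\end{proof}

Localizing on $\fX$ and using $v$-descent in $S$, we obtain:

\begin{cor}\label{cor:ff}
Let $X$ be smooth with model $\fX$, let $U\subset X$ be big, and let $S\in\Perfd$. Then restriction of $v$-bundles from $X_S$ to $U_S$ is fully faithful.
\end{cor}

\section{The $p$-adic Simpson correspondence on small objects}\label{sec:main}

In this section we fix $\fX$, $\widetilde X$, a big open $U$, and an integral structure on $U$. Theorems \ref{thm:intro-integral} and \ref{thm:intro-stacky} are obtained by taking the integral structure of Example \ref{exam:ss}.

\subsection{The integral $p$-adic Simpson correspondence}
\begin{dfn}
A finite locally free $\hO^+$-module $V^+$ on $X_v$ is \emph{admissible} if, \'etale locally on $\fX$, there are a finite surjection $X'\to X$ and $0\ne\eta\in\fm$ such that $V^+/\eta$ is free on $X'_v$. An $\cO^+$-bundle $H^+$ on $X_\et$ is admissible if $H^+\otimes\hO^+$ is. A Higgs field $\phi$ on $V^+[\frac1p]$ is \emph{pd-small over $U$} if, locally on $\fX$, there is $0\neq\eta\in\fm$ with
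\[\phi(v)^n/n!\in\eta^n\End(V^+)\]
for all $n\geq0$ and all local sections $v$ of $\cT^+$ on $U_v$.
\end{dfn}

Both conditions are stable under tensor products and duals. A pd-small field is small, because $|n!|^{1/n}$ tends to $|\zeta_p-1|$. For such a field $\exp(\phi(\cT^+))$ preserves $V^+$, so $\Phi^{\pm1}(V^+,\phi)$ is defined over $U$.

\begin{thm}\label{thm:integral}
The functor $\Phi$ extends uniquely to a tensor autoequivalence of the category of admissible $(V^+,\phi)$ on $X$ which are pd-small over $U$. It restricts to an equivalence from the objects $(H^+\otimes\hO^+,\theta)$, with $H^+$ an $\cO^+$-bundle on $X_\et$, onto the objects whose Higgs field is the canonical one.
\end{thm}

\begin{lem}\label{lem:free}
Let $X$ be a connected smooth affinoid, and suppose that $V^+/\eta$ is free on a finite cover of $X$. Then $V^+$ is free on $\overline X$.
\end{lem}
\begin{proof}
On $\overline X$, each $V^+/\eta^n$ is an iterated extension of copies of $\hO^+/\eta$. So its higher cohomology is almost zero, and the transition maps on global sections are almost surjective. As $V^+=\mathrm R\varprojlim V^+/\eta^n$, the group $\mathrm H^1(\overline X,V^+)$ is killed by $\fm$. Hence $\mathrm H^1(\overline X,\fm V^+)=0$. A basis of $V^+/\fm V^+$ therefore lifts to $V^+$, and any lift is a basis.
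\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:integral}}]
\textbf{Step 1: Restriction to $U$ is fully faithful on admissible bundles.} We must show that $V^+(X)=V^+(U)$. This is \'etale local on $\fX$, so we may assume that we are in the situation of Lemma \ref{lem:free}. By Corollary \ref{cor:ff}, a section of $V^+$ over $U$ extends uniquely to a section of $V^+[\frac1p]$ over $X$. Its coordinates in a basis over $\overline X$ have spectral norm $\le1$ over $U$. They then have norm $\le1$ on $\overline X$, since $\cQ(\overline X)$ injects into $\cQ(\overline X\times_XU)$. Approximating them by functions on finite covers of $X$ shows that they lie in $\hO^+(\overline X)$.

\textbf{Step 2: The twist extends to $X$.} By Step 1 we may again work locally. Put $\cE^+=\End(V^+)$ and $\cE=\cE^+[\frac1p]$. After replacing $\eta$ by a square root, we have $\phi(v)^n/n!\in\fm\eta^n\cE^+$ for all $n\geq1$ and $v\in\cT^+$. Consider the sheaves of groups on $X_v$
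\[\cG=1+z\,\cE[[z]]\ \supset\ \cG^+=1+\prod_{n\geq1}\fm\eta^n\cE^+z^n,\]
and write $\cG_n\supset\cG_n^+$ for their quotients modulo $z^{n+1}$. The formal series $\exp(z\phi(v))$ defines a homomorphism $\cT\to\cG$ on all of $X$. Let $\cP_n$ be the push-out of $\cL$ to $\cG_n$. Over $U$, the torsor $\cL^+$ gives compatible sections $s_n$ of $\cP_n/\cG_n^+$.

Suppose that $s_{n-1}$ has been extended to $X$. The kernel of $\cG_n\to\cG_{n-1}$ is central and equal to $\cE$. So the liftings of $s_{n-1}$ to $\cP_n/\cG_n^+$ form a torsor under $\cE/\fm\eta^n\cE^+$. By Lemma \ref{lem:free}, this sheaf is a finite power of $\cQ$ on $\overline X$. Theorem \ref{thm:purity} extends $s_n$ to a section of this torsor over $X$.

By induction we get a compatible system of $\cG_n^+$-torsors on $X$. Its limit $\cP^+$ has a section over $\overline X$, because $\mathrm H^1(\overline X,\fm\hO^+)=0$. So $\cP^+$ is a $\cG^+$-torsor, and over $U$ it is the push-out of $\cL^+$. Evaluation at $z=1$ converges and defines a homomorphism $\cG^+\to1+\eta\cE^+$. The bundle $\cP^+\times^{\cG^+}V^+$ extends $\Phi(V^+,\phi)$. It is admissible, since it is isomorphic to $V^+$ modulo $\eta$. Its Higgs field extends to $X$ by Corollary \ref{cor:ff}. The same argument applies to $\Phi^{-1}$. Together with Step 1, this proves the first assertion.

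\textbf{Step 3: The two subcategories.} Put $V=V^+[\frac1p]$. By Corollary \ref{cor:ff}, the conditions $\theta_V=0$ and $\theta_V=\phi$ can be checked over $U$. So $\Phi$ matches them, by Proposition \ref{prop:overU}.

The functor $H^+\mapsto H^+\otimes\hO^+$ is fully faithful, as $\nu_*\hO^+=\cO^+$. It remains to see that $V^+$ is \'etale locally free when $\theta_V=0$. In that case $V=H\otimes\hO$ for a vector bundle $H$ on $X_\et$. The bases of $V^+$ form an open subspace of the frame bundle of $H$, as one checks $v$-locally on $X$. This subspace is smooth and surjective over $X$, so it has sections \'etale locally.
\end{proof}

\begin{rmk}\label{rmk:compare}
Suppose that $\fU=\fX$ and that $(H^+,\theta)$ is Hitchin-small in the sense of \cite{SW}. Then $\theta=(\zeta_p-1)\theta'$, and locally there is an $N$ such that all $\theta'(v)^N$ are divisible by $p$. For $n\geq1$, the endomorphism $\theta(v)^n/n!$ has valuation at least $\frac1{p-1}+\lfloor\frac nN\rfloor\geq\frac{n}{N(p-1)}$. So $\theta$ is pd-small. The sections $\exp(-\sum\theta_i'Y_i)h$ of \cite[\S4.3]{SW} are the $H^+$-valued functions $f$ on $\cL^+$ with $f(\ell+v)=\exp(-\theta(v))f(\ell)$. Hence the two functors agree, up to the sign convention for $\theta$. On the other hand, if $\theta'$ is integral and $\theta'(v)^p=0$ for all $v$, then $p^\epsilon\theta'$ is pd-small for every rational $\epsilon>0$.
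\end{rmk}

\subsection{The stacky Simpson correspondence}

\begin{thm}\label{thm:stacky}
For $S\in\Perfd$ there is a tensor equivalence between the Higgs bundles on $X_{S,\et}$ which are small over $U_S$ and the $v$-bundles on $X_S$ whose canonical Higgs field is small over $U_S$. It restricts to $\Phi$ over $U_S$, commutes with the Hitchin maps, and is functorial in $S$.
\end{thm}

A vector bundle on $X$ need not come with an admissible lattice, so the previous argument does not apply. We use the following proposition instead.

\begin{prop}\label{prop:extension}
Let $(V,\phi)$ be a $v$-Higgs bundle on $X_S$ which is small over $U_S$. Then the $v$-bundle underlying $\Phi(V|_{U_S},\phi)$ extends to $X_S$.
\end{prop}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:stacky}}]
Apply Proposition \ref{prop:extension} to $\phi$ and to $-\phi$, and use Corollary \ref{cor:ff}. It follows that $\Phi^{\pm1}$ extend uniquely to mutually inverse tensor autoequivalences of the $v$-Higgs bundles on $X_S$ which are small over $U_S$. By uniqueness they commute with base change in $S$. The polynomial $\chi_\phi$ and the conditions $\theta_V=0$ and $\theta_V=\phi$ are determined over $U_S$, again by Corollary \ref{cor:ff}. We conclude by Proposition \ref{prop:overU}.
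\end{proof}

Let $\tau$ be the tautological form on the total space of $\Omega$ over $X_S$. The \emph{spectral variety} $Z$ of $\phi$ is the closed subspace defined by $\chi_\phi(\tau)=0$ in $\Sym^r\Omega$, where $r$ is the rank of $V$. It is quasi-compact over $X_S$, and its points are the joint eigenvalues of $\phi$.

\begin{lem}\label{lem:idempotent}
Let $T$ be a diamond over $X_S$, and let $Z_T=\coprod Z_\alpha$ be a finite decomposition into open and closed subsets. Then there are unique orthogonal idempotents $e_\alpha\in\End(V|_T)$ which, at every point, project onto the generalized eigenspaces for the eigenvalues in $Z_\alpha$.
\end{lem}
\begin{proof}
Uniqueness can be checked at points. So we may assume that $T$ is strictly totally disconnected and work near one connected component. Choose a section $v$ of $\cT$ separating the eigenvalues on that component. By Hensel's lemma, the corresponding coprime factorization of the characteristic polynomial of $\phi(v)$ extends to a neighborhood. It gives idempotents, and hence an open and closed decomposition of $Z_T$. This decomposition agrees with the given one over the component, and so over a neighborhood of it.
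\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:extension}}]
By Corollary \ref{cor:ff}, the problem is local on $\fX$ and $v$-local on $S$. So let $X$ be a connected affinoid and let $S=\Spa(A,A^+)$ be strictly totally disconnected. We may assume $d\geq 2$, as otherwise $U=X$. Fix a connected component $s=\Spa(C',C'^+)$ of $S$. We are free to \emph{shrink} $S$, that is, to replace it by an open and closed neighborhood of $s$. By a \emph{rigid fiber} we mean the fiber over a rank one point of $S$. Let $X_\infty$ be as in \S\ref{ssec:hartogs}, and fix $\ell\in\cL(X_\infty)$.

\textbf{Step 1: Purity on the spectral variety over $s$.} The ring $R'=\cO(X_s)=\cO(X_{C'})$ is a regular domain. The space $Z_s$ is defined by a finite reduced $R'$-algebra $B$. The polynomial $\chi_\phi$ splits into linear factors at a Shilov point of $X_{C'}$, whose residue field contains $R'$. So it splits as $\prod(Y-\tau_j)$ over an algebraic closure of $\mathrm{Frac}(R')$, and the $\tau_j$ are integral over $R'$. Their graphs cover $\Spec B$. Hence $B$ is torsion-free over $R'$.

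Let $B^\sharp=\bigcap_{\mathfrak p}B_{\mathfrak p}$, where $\mathfrak p$ runs over the height one primes of $R'$. This is a finite reduced $R'$-algebra which satisfies $S_2$. It agrees with $B$ outside a closed subset $I\subset\Spec R'$ of dimension $\le d-2$. Let $Z^\sharp\to X_s$ be the corresponding finite cover.

Push $\cL$ out along $\tau\colon\cT\to\hO\to\cQ$ to get a $\cQ$-torsor on $Z^\sharp$. Since $\phi$ is small over $U_S$, the image of $\cL^+$ is a single section of this torsor over $U$. By Theorem \ref{thm:purity}(2) over $C'$ and Lemma \ref{lem:Q}(2), it extends to a section $\sigma$ over $Z^\sharp$.

\textbf{Step 2: The local form of $\sigma$.} Let $\bar x=\Spa(F,F^+)$ be a geometric point of $X_{\infty,s}$ of arbitrary rank, with $F$ the completed algebraic closure of the residue field. It is the limit of the spaces $W\times_{X_n}X_\infty$, where $n$ varies and $W\to X_{n,s}$ runs over the standard \'etale neighborhoods of $\bar x$. The diamond $Z^\sharp\times_{X_s}\bar x$ is a finite disjoint union of copies of $\bar x$. On each copy, $\sigma-\tau(\ell)$ is the class of an element of $F$, which we may take in the dense image of $\varinjlim\cO(W)$.

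By Lemma \ref{lem:Q}(3) and quasi-compactness, there are finitely many standard \'etale $W_{i,s}\to X_{n_i,s}$ covering $X_s$, open and closed decompositions $Z^\sharp\times_{X_s}W_{i,s}=\coprod_\alpha Z_{i\alpha}$, and functions $c_{i\alpha}\in\cO(W_{i,s})$ such that
\begin{equation}\label{equ:sigma}
\sigma=\tau(\ell)+c_{i\alpha}\quad\text{on }Z_{i\alpha}\times_{X_{n_i}}X_\infty.
\end{equation}
After shrinking $S$, the $W_{i,s}$ extend to standard \'etale $W_i\to X_{n_i,S}$ covering $X_S$ \cite[Prop.~11.23]{Sch}. After a perturbation which does not affect \eqref{equ:sigma}, the $c_{i\alpha}$ extend to $W_i$.

\textbf{Step 3: Spreading out idempotents.} Fix $i$. As $W_i$ is standard \'etale over $X_S$, there is a map $y\colon W_i\to\mathbb B^m_S$ to a closed unit polydisc which is finite on rigid fibers. In the rigid fiber over $s$, the preimage of $I$ reduces under $y$ to a closed subset of dimension $\le d-2$ of affine $m$-space over $\cO_{C'}/\fm_{C'}$. Its closure over the valuation ring $C'^+/\fm_{C'}$ is flat of finite type. So it is finitely presented, with fibers of dimension $\le d-2$ \cite[053E, 00QK]{Sta}. After shrinking $S$, it is the base change of a scheme over $A^+/\fm A^+$ which has fibers of dimension $\le d-2$ and is cut out by some $h_1,\dots,h_k\in A^+[y]$. Put
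\[W_i^\circ=\bigcup_l\{|h_l|=1\}\subset W_i.\]
This open is big in every rigid fiber, and its fiber over $s$ avoids $I$.

Over $W^\circ_{i,s}$ we have $Z^\sharp=Z$, so the $Z_{i\alpha}$ decompose $Z$ there. After shrinking $S$, this decomposition extends over $W_i^\circ$. Lemma \ref{lem:idempotent} gives idempotents $e_{i\alpha}$ of $V$ on $W_i^\circ$. By Proposition \ref{prop:hartogs} they extend to $W_i$. By the uniqueness in that proposition, the extensions are orthogonal idempotents with sum $1$ which commute with $\phi$.

Let $\chi_{i\alpha}$ be the characteristic polynomial of $\phi$ on $e_{i\alpha}V$. In the rigid fiber over $s$, away from $I$, the piece $Z_{i\alpha}$ also determines a factor of $\chi_\phi$. The two factors agree on $W_i^\circ$. This open meets every connected component of the fiber, and each component stays connected when $I$ is removed. By the identity theorem the factors agree. So in this fiber, away from $I$, the eigenvalues of $\phi$ on $e_{i\alpha}V$ are exactly those in $Z_{i\alpha}$.

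\textbf{Step 4: The idempotents commute.} For $\alpha\ne\beta$, the resultant of $\chi_{i\alpha}$ and $\chi_{i\beta}$ is a section of a symmetric power of $\Omega$ which vanishes nowhere on $W_i^\circ$. So on a dense Zariski open subset of each rigid fiber, the summands $e_{i\alpha}V$ have disjoint spectra. At the points of this subset, $e_{i\alpha}$ is a polynomial in the values of $\phi$. Hence $[e_{i\alpha},e_{j\beta}]$ vanishes on a dense subset of each rigid fiber of $W_i\times_{X_S}W_j$. The non-vanishing locus of a section of a $v$-bundle is open, so this commutator is zero.

Thus $\phi(\cT)$ and the local sections $e_{i\alpha}$ generate a sheaf of \emph{commutative} $\hO$-algebras $\cB\subset\End(V)$ on $X_{S,v}$. Its small elements form an additive subgroup $\cB^{\sm}$, on which $\exp$ is a homomorphism.

\textbf{Step 5: Gluing.} Let $\cL_\cB$ be the push-out of $\cL$ along $\phi\colon\cT\to\cB$. Put $P_i=W_i\times_{X_{n_i}}X_\infty$ and
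\[\lambda_i=\phi(\ell)+\sum_\alpha c_{i\alpha}e_{i\alpha}\in\cL_\cB(P_i).\]
We add one more index $i=0$. Let $P_0\to U_S$ be the base change of a quasi-compact cover in the pro-\'etale site of $U$ on which $\cL^+$ has a section $\ell^+$, and put $\lambda_0=\phi(\ell^+)$. We claim that, after shrinking $S$, each $\lambda_i-\lambda_j$ is small on $P_{ij}=P_i\times_{X_S}P_j$.

Consider first the rigid fiber over $s$. Each index gives a lifting of $\sigma$ to the $\hO$-torsor $\tau_*\cL$ over $Z^\sharp\times_{X_s}P_{i,s}$, namely $\tau(\ell)+c_{i\alpha}$ or $\tau(\ell^+)$. The difference of two such liftings is a section of $\hO^{\sm}$ on a quasi-compact space, so it is bounded by a constant $b<|\zeta_p-1|$. By the end of Step 3, the eigenvalues of $\lambda_i-\lambda_j$ at points away from $I$ are values of this difference. Such points are dense, because the rigid fiber of $P_{ij}$ maps openly to $X_{C'}$. So the $k$-th coefficient of the characteristic polynomial of $\lambda_i-\lambda_j$ is bounded by $b^k$ on the whole rigid fiber.

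The locus in $|P_{ij}|$ at whose rank one generizations $\lambda_i-\lambda_j$ is not small is closed, hence quasi-compact. Its image in $\pi_0(S)$ is closed and does not contain $s$. This proves the claim.

The cosets $\lambda_i+\cB^{\sm}$ therefore glue to a $\cB^{\sm}$-torsor $\mathcal N\subset\cL_\cB$ on $X_S$. Over $U_S$ it is the push-out of $\cL^+$, as the index $0$ shows. Then $\mathcal N\times^{\cB^{\sm}}V$, formed by means of $\exp$, is the required extension.
\end{proof}

\section{Projective varieties and optimality}\label{sec:examples}

\subsection{Tubes around linear sections}\label{ssec:projective}
Let $X\subset\mathbb P^N$ be smooth projective and let $D=X\cap\{x_0=\dots=x_{c-1}=0\}$, with $c\le d-1$. Consider the tubes
\[U_n=\Big\{\max_{i<c}|x_i|\le|p|^n\max_{j\geq c}|x_j|\Big\}\subset X.\]
They are cofinal among the open neighborhoods of $D$, and $D=\varprojlim U_n$ as diamonds. Take the closure of $X$ in the formal projective space with coordinates $p^{-n}x_i$ $(i<c)$ and $x_j$ $(j\geq c)$. For this model, the complement of $U_n$ is the preimage of a linear space of dimension $c-1\le d-2$. So \emph{each $U_n$ is big} for a suitable model.

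\begin{prop}\label{prop:projective}
Let $X$ be smooth projective, with any flat lifting $\widetilde X$ over $\mathbf B_2$. After replacing $K$ by a finite extension, Hypothesis \ref{hyp} holds for some $\fX$ and $U$.
\end{prop}
\begin{proof}
We may assume $d\geq1$. Take $c=d-1$ and choose the hyperplanes generically, so that $D$ is a smooth curve cut out transversally. By semi-stable reduction for curves \cite{BL}, $D$ has a strictly semi-stable model $\fD$ mapping to the formal $\mathbb P^N$. Cover $\fD$ by finitely many small affine opens $\fD_a$, on each of which some coordinate $x_j$ has maximal absolute value. Choose a quasi-compact open $X_a\subset X$ meeting $D$ in the generic fiber $D_a$ of $\fD_a$. By approximation, choose a rational function $u$ on $X$ which is an \'etale coordinate on $D_a$.

Near $D_a$, the functions $u$ and $x_i/x_j$ $(i<c)$ define an \'etale map to $\mathbb A^{1+c}$. Over $\mathbb A^1\times\{0\}$ it agrees with the \'etale map $D_a\times\mathbb B^c\to\mathbb A^{1+c}$, so the two are isomorphic over a neighborhood \cite[Prop.~11.23]{Sch}. As in Kiehl's tubular neighborhood theorem, we get compatible isomorphisms $X_a\cap U_n\cong D_a\times\mathbb B^c(|p|^n)$ for $n\gg0$.

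Two quasi-compact opens with the same trace on $D$ have the same trace on $U_n$ for $n\gg0$. So the $X_a$ cover $U_n$, and $X_a\cap X_b\cap U_n$ corresponds to $(D_a\cap D_b)\times\mathbb B^c(|p|^n)$. Hence the formal schemes $\Spf\cO^\circ(X_a\cap U_n)\cong\fD_a\times\widehat{\mathbb A}^c$ glue to a semi-stable model $\fU$ of $U=U_n$.

Each affine piece of $\fU$ has a log lifting over $\AK$, whose generic fiber we identify with the restriction of $\widetilde X$. On the finitely many overlaps, these identifications differ from isomorphisms of log liftings by sections of $T_U(1)$. When the different of $K$ is large enough, these sections lie in $\rho_K^{-1}T^{\log}_\fU(1)=T^{\log}_\fU\{1\}$. The log liftings then glue.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lefschetz}}]
Let $(T_D^+,\cL_D^+)$ be the integral structure on $D$ given by Example \ref{exam:ss}. Fix a locally free $\cO^+$-lattice $T_0^+\subset T_X(1)$. For $m\geq1$, the lattice
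\[p^{-1/m}T_D^++p^mT_0^+|_D\subset T_X(1)|_D\]
is finitely generated, hence locally free. Lifting local bases extends it to a lattice $T_m^+$ on $U_n$ for $n\gg0$, and $T^+_{m+1}\subset\fm T_m^+$ near $D$.

The inclusion $\widetilde D\subset\widetilde X$ gives a map $\cL_D^+\to\cL|_D$, and hence a section of $\cL/\fm\cT_m^+$ over $D$. Apply Lemma \ref{lem:Q}(3) on a finite affinoid cover on which $T_m^+$ is free. It shows that this section extends to $U_n$ for $n\gg0$, uniquely up to increasing $n$. We obtain integral structures $(T_m^+,\cL_m^+)$ on small tubes, with $\cL^+_{m+1}\subset\cL_m^+$ near $D$.

Theorem \ref{thm:stacky} gives an equivalence for each such pair $(m,n)$. When $m$ and $n$ increase, the categories grow. The equivalences are compatible, because they are compatible on the smaller tube and Corollary \ref{cor:ff} applies. Finally, suppose that $\chi_\phi$ restricts to a section of $\cA_r^{\Hsm}(\fD)$ over $S$. By quasi-compactness, $\phi(\cT_m^+)$ is small over $D_S$ for $m\gg0$, and then over $U_{n,S}$ for $n\gg0$. So the union of these equivalences is defined over the required locus.
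\end{proof}

\subsection{Failure in codimension one}
Let $E$ be a Tate curve over $\mathbb Q_p$, with its standard Weierstrass equation and invariant form $\mathrm{dlog}\,T$. Multiplying each coefficient $a_i$ by $p^{ni}$, with $n\geq1$, gives a model $\fX_n$ over $\bZ_p$ whose special fiber is a cuspidal cubic. Let $\fU_n$ be the complement of the cusp. It is smooth, and $\Omega^1_{\fU_n}$ is generated by $p^{-n}\mathrm{dlog}\,T$. Over $\cO_C$, all of Hypothesis \ref{hyp} holds, except that the complement of $\fU_n$ has dimension $d-1$.

\begin{prop}\label{prop:cusp}
For $n\gg0$, there is no equivalence between $\LS_1(E_C)$ and $\HIG_1(E_C)$ over the preimage of $\cA_1^{\Hsm}(\fU_n)$ in $\cA_1(E_C)$.
\end{prop}
\begin{proof}
Fix a generator $\gamma$ of $\Gamma=\bZ_p(1)$, and use it to trivialize Tate twists. Let $F$ be the Gauss completion of $C(u^{1/p^\infty})$, and let $\pi^{p-1}=-p$. For $n\gg0$ the form $\theta=\pi u\,\mathrm{dlog}\,T$ is an $F$-point of the locus in question. It is the image of the Higgs bundle $(\cO,\theta)$. We show that it is not the image of a $v$-line bundle, even on the circle $\{|T|=1\}\subset E_F$.

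The ring $R_\infty=F\langle T^{\pm1/p^\infty}\rangle$ has trivial Picard group, since its line bundles descend to the principal ideal domains $F\langle T^{\pm1/p^k}\rangle$. So a $v$-line bundle on the circle is given by a continuous cocycle $c\colon\Gamma\to R_\infty^\times$. The discrete group $R_\infty^\times/(1+R_\infty^{\circ\circ})$ has trivial $\Gamma$-action and no $p$-torsion. Hence $c(\gamma)\in1+R_\infty^{\circ\circ}$. Up to sign, the canonical Higgs field is the class of $\log c$ in $\mathrm H^1(\Gamma,R_\infty)=F\langle T^{\pm1}\rangle\,\mathrm{dlog}\,T$. If it equals $\theta$, the constant term of $\log c(\gamma)$ is $\pm\pi u$.

By successive approximation, $c(\gamma)=c_-c_0c_+$ in $1+R_\infty^{\circ\circ}$, where $c_0\in1+\fm_F$ and $c_+-1$ (resp.\ $c_--1$) involves only positive (resp.\ negative) powers of $T$. Thus $\log c_0=\pm\pi u$. Now $\pi^{-1}\log(1+\pi x)\equiv x-x^p\pmod\fm$ in $\cO_C\langle x\rangle$. So the equation $\log(1+\pi x)=\pm\pi u$ has a solution $x\in\cO_{\overline F}$. The element $1+\pi x$ differs from $c_0$ by a root of unity, so $x\in F$. Its reduction solves $x-x^p=\pm u$ in $(\cO_C/\fm)(u^{1/p^\infty})$, which is impossible.
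\end{proof}

\end{document}
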